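# Maximal α-leakage equals Arimoto capacity: a proof by rejection sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Kosut, Sankar and Calmon proved that maximal α-leakage equals the Arimoto and Sibson capacities for 1 < α ≤ ∞, and equals mutual information for α = 1. Existing proofs of the lower bound split each input letter into pieces, and must tune the pieces to produce a prescribed tilted distribution. We replace this construction by one step of rejection sampling: keep the secret if it is accepted, and otherwise output a random dummy symbol. The analysis is a single use of the triangle inequality, and it covers α = ∞ without change. The resulting proof of the full theorem takes about a page, starting from the definitions.

## 1. The theorem

Let $X$ and $Y$ take finitely many values. We discard letters of probability zero, so $p=P_X$ is strictly positive on the alphabet $\mathcal X$. Write $w_y(x)=P_{Y|X}(y|x)$. Throughout, $U$ ranges over finite-valued random variables such that $U-X-Y$ is a Markov chain.

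Put $s=1-1/\alpha$, and let $\|\cdot\|$ be the $\ell^\alpha$ norm. Products and powers of vectors are entrywise, and logarithms are natural.

For $1<\alpha<\infty$, the *α-leakage* is

$$
\mathcal L_\alpha(U\to Y)=\frac1s\log
\frac{\max_{\pi(\cdot|\cdot)}\mathbb E\,[\pi(U|Y)^s]}{\max_{\pi(\cdot)}\mathbb E\,[\pi(U)^s]},
\tag{1}
$$

where $\pi(\cdot)$ and each $\pi(\cdot|y)$ are probability vectors on the alphabet of $U$. At $\alpha=1$ and $\alpha=\infty$ it is defined as the limit of (1), with $U$ fixed. The *maximal α-leakage* is

$$
\mathcal L^{\max}_\alpha(X\to Y)=\sup_U\mathcal L_\alpha(U\to Y).
$$

When the channel $P_{Y|X}$ has input distribution $q$, its Arimoto and Sibson informations [1, Definition 2] are $I^{\rm A}_\alpha(q)=\frac1s\log A(q)$ and $I^{\rm S}_\alpha(q)=\frac1s\log S(q)$, where

$$
A(q)=\frac{\sum_y\|q\,w_y\|}{\|q\|},\qquad
S(q)=\sum_y\|q^{1/\alpha}w_y\|.
$$

These formulas also give the limits at $\alpha=\infty$, where $s=1$ and $q^{1/\alpha}$ is the indicator of the support of $q$. The function $A$ is defined on all nonzero vectors $r\ge0$, and is unchanged when $r$ is multiplied by a positive constant.

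**Theorem** (Liao, Kosut, Sankar and Calmon [1, Theorem 2]). *For $1<\alpha\le\infty$,*

$$
\mathcal L^{\max}_\alpha(X\to Y)=\sup_q I^{\rm S}_\alpha(q)=\sup_q I^{\rm A}_\alpha(q),
$$

*where $q$ ranges over distributions with the same support as $P_X$. Moreover, $\mathcal L^{\max}_1(X\to Y)=I(X;Y)$.*

## 2. Earlier proofs and what is new

The main difficulty is the lower bound. The law of $X$ is fixed, yet the choice of $U$ alone must imitate every other input distribution. If one also maximizes over the law of $X$, as in [6], then $U=X$ suffices and this difficulty disappears.

**The original proof** [1] (see also [2]) evaluates (1) using the Karush–Kuhn–Tucker conditions. Its upper bound cites two results from [4]: data processing for Sibson information, and equality of the two capacities. For $\alpha=\infty$ it cites the maximal leakage theorem of Issa, Kamath and Wagner [3]. Its lower bound adapts their *shattering* method, in which each letter $x$ is split into its own block of values of $U$.

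**The simplest earlier proof I know** is the case $\beta=1$ of the argument of Gilani, Kurri, Kosut and Sankar [5, Section V-A], which treats $1<\alpha<\infty$. They obtain the upper bound directly from Jensen's inequality. For the lower bound they shatter $x$ into $n_x$ equally likely pieces, and compute the leakage to be $I^{\rm S}_\alpha(q)$ with

$$
q(x)=\frac{n_x^{1-\alpha}p(x)^\alpha}{\sum_{x'}n_{x'}^{1-\alpha}p(x')^\alpha}.
\tag{2}
$$

One must then choose the integers $n_x$ so that (2) approaches an arbitrary target distribution.

**What is new** is the lower bound in Step 3 below, which does without shattering. It needs no tilted distribution, no block sizes to solve for, and no separate treatment of $\alpha=\infty$. Steps 1 and 4 are standard, and Step 2 is the Jensen argument of [5] followed by the usual substitution relating $S$ and $A$. All are proved here in full.

The ingredients of Step 3 have precedents. Rejection sampling is due to von Neumann [7]. Auxiliary variables that induce a chosen input law on an event of small probability appear in work on strong data processing [8]. Kurri, Kosut and Sankar [9] keep one letter and dilute all the others over many symbols, in order to characterize the Rényi divergence of order ∞. That is essentially the point-mass case of Step 3, which here gives only the trivial bound $\mathcal L^{\max}_\alpha\ge0$. To my knowledge, rejection sampling has not been used before to prove this theorem.

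## 3. The proof

In Steps 1–3, let $1<\alpha\le\infty$.

### Step 1. Evaluating the definition

Let $\alpha<\infty$. For a vector $v\ge0$ and a probability vector $\pi$, Hölder's inequality gives $\sum_u v(u)\pi(u)^s\le\|v\|$. Equality holds for $\pi=v^\alpha/\|v\|^\alpha$, or for any $\pi$ if $v=0$. Applying this to $P_U$ and to each $P_{UY}(\cdot,y)$ gives

$$
\mathcal L_\alpha(U\to Y)=\frac1s\log R(U),\qquad
R(U)=\frac{\sum_y\|P_{UY}(\cdot,y)\|}{\|P_U\|}.
\tag{3}
$$

Letting $\alpha\to\infty$ gives (3) at $\alpha=\infty$ too. So for $\alpha>1$ it suffices to prove

$$
\sup_U R(U)\ \le\ \sup_q S(q)\ \le\ \sup_q A(q)\ \le\ \sup_U R(U).
\tag{4}
$$

### Step 2. The first two inequalities

By the Markov property,

$$
P_{UY}(u,y)=P_U(u)\sum_xP_{X|U}(x|u)\,w_y(x).
$$

If $\alpha=\infty$, this is at most $\|P_U\|\,\|w_y\|$, so $R(U)\le S(p)$. If $\alpha<\infty$, Jensen's inequality gives

$$
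\frac{\|P_{UY}(\cdot,y)\|^\alpha}{\|P_U\|^\alpha}\le\sum_xq(x)\,w_y(x)^\alpha,
\qquad\text{where}\quad
q(x)=\sum_u\frac{P_U(u)^\alpha}{\|P_U\|^\alpha}\,P_{X|U}(x|u).
$$

This $q$ is a probability vector, and it is strictly positive because $p$ is. Taking $\alpha$-th roots and summing over $y$ gives $R(U)\le S(q)$.

Next, $\|q^{1/\alpha}\|=1$, so $S(q)=A(q^{1/\alpha})$. Rescaling $q^{1/\alpha}$ to a probability vector gives the second inequality in (4).

### Step 3. The last inequality, by rejection sampling

Given $q$, choose $\varepsilon>0$ so small that $r=\varepsilon q\le p$. Using fresh randomness, set

$$
U=\begin{cases}
X&\text{with probability } r(X)/p(X),\\
\text{a uniform choice among $n$ new symbols}&\text{otherwise.}
\end{cases}
$$

Then $U-X-Y$, and $P_{UY}(x,y)=r(x)w_y(x)$ for $x\in\mathcal X$. The vector $P_U$ consists of $r$ followed by $n$ entries, each at most $1/n$. Those entries have norm at most $n^{1/\alpha}/n=n^{-s}$.

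Drop the new symbols from the numerator of $R(U)$, and apply the triangle inequality to the denominator:

$$
R(U)\ \ge\ \frac{\sum_y\|r\,w_y\|}{\|r\|+n^{-s}}
\ \xrightarrow[n\to\infty]{}\ A(r)=A(q).
\tag{5}
$$

This proves (4), and hence the theorem for $1<\alpha\le\infty$.

### Step 4. The case α = 1

For a nonzero vector $v\ge0$, the derivative of $\|v\|_\alpha$ with respect to $\alpha$ at $\alpha=1$ is $\sum_u v(u)\log\bigl(v(u)/\|v\|_1\bigr)$. At $\alpha=1$, the numerator and denominator of $R(U)$ both equal $1$, and their derivatives are therefore $-H(U|Y)$ and $-H(U)$. So (3) gives $\mathcal L_1(U\to Y)=I(U;Y)$.

Finally, $H(Y|U)\ge H(Y|U,X)=H(Y|X)$. Hence $I(U;Y)\le I(X;Y)$, with equality for $U=X$. ∎

**Remarks.** The last two inequalities in (4) do not use positivity of $q$. The theorem therefore also holds with $q$ ranging over all distributions on $\mathcal X$. Formula (5) also shows why $\alpha=1$ is exceptional: the dummy symbols cost at most $n^{-s}$, which tends to zero exactly when $\alpha>1$.

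## 4. What has been removed

Both earlier proofs reduce the lower bound to an inverse problem: find a shattering whose tilted distribution is a given $q$. Both assert that an appropriate choice exists, without constructing it.

The omission can be repaired, but the repair is part of a complete proof. In [1], one must construct distributions on the blocks whose $\ell^\alpha$ norms have prescribed ratios. In [5], formula (2) takes only countably many values, so one needs an approximation argument. For example, one can take

$$
n_x=\Bigl\lceil t\,\bigl(p(x)^\alpha/q(x)\bigr)^{1/(\alpha-1)}\Bigr\rceil,
$$

check that (2) tends to $q$ as $t\to\infty$, and use continuity of $S$.

In Step 3 this inverse problem never arises, because an accepted sample has law exactly $q$.

| | Original [1] | Gilani et al. [5] | This proof |
|---|---|---|---|
| Construction of $U$ | a tuned distribution for each letter | a tuned integer for each letter | accept, or output a dummy |
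| Leakage of $U$ | computed through a tilted law | computed through the tilted law (2) | bounded by the triangle inequality |
| Reaching the target $q$ | needs an existence argument | needs inversion, rounding and continuity | automatic |
| $U$ depends on $\alpha$, given $q$ | yes | yes | no |
| The case $\alpha=\infty$ | cited from [3] | by continuous extension | same construction and bound |

## 5. A by-product

This section is not needed for the theorem. It shows that Step 3 uses less structure than shattering does. Formula (2) relies on the reward $t^s$ being a power, whereas rejection sampling needs little more than that a uniform dummy symbol is hard to guess.

For a function $g:[0,1]\to[0,\infty)$ and a vector $v\ge0$, put $V(v)=\sup_\pi\sum_uv(u)g(\pi(u))$, where $\pi$ ranges over probability vectors. The *maximal $g$-leakage* of Kurri, Sankar and Kosut [10] is

$$
\sup_U\ \log\frac{\sum_yV(P_{UY}(\cdot,y))}{V(P_U)}.
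$$

**Proposition.** *Suppose $g$ is nondecreasing, $g(1)>0$, and $g(t)\to0$ as $t\to0$. For a fixed channel, maximal $g$-leakage depends on $P_X$ only through its support.*

*Proof.* For a concatenation $(v,d)$ of nonnegative vectors,

$$
V(v)\le V(v,d)\le V(v)+V(d).
$$

For the first inequality, extend $\pi$ by zeros. For the second, increase each of the two parts of $\pi$ to a probability vector.

Suppose $d$ has $n$ entries, each at most $1/n$. At most $\sqrt n$ entries of a probability vector exceed $n^{-1/2}$, so

$$
V(d)\le\delta_n:=g(n^{-1/2})+g(1)\,n^{-1/2}\longrightarrow0.
$$

Let $p$ and $q$ have the same support, and choose $\varepsilon>0$ with $\varepsilon q\le p$. Take any kernel $K(u|x)$ into a finite alphabet, and put $Q_{UY}(u,y)=\sum_xq(x)K(u|x)w_y(x)$.

Given $X\sim p$, draw $U$ from $K(\cdot|X)$ with probability $\varepsilon q(X)/p(X)$. Otherwise draw it uniformly from $n$ new symbols. Then $P_{UY}=\varepsilon Q_{UY}$ away from the new symbols. Since $V(\varepsilon v)=\varepsilon V(v)$,

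$$
\frac{\sum_yV(P_{UY}(\cdot,y))}{V(P_U)}\ \ge\
\frac{\varepsilon\sum_yV(Q_{UY}(\cdot,y))}{\varepsilon V(Q_U)+\delta_n}.
$$

Let $n\to\infty$ and take the supremum over $K$. This shows that the maximal $g$-leakage under $p$ is at least that under $q$. Exchanging $p$ and $q$ gives equality. ∎
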